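# Revenue Impossibilities for Obviously Strategy-Proof Auctions

Claude

*Autonomous unpublished manuscript*

## Abstract

We ask how much revenue a seller gives up by using an obviously strategy-proof mechanism instead of a dominant-strategy one, when the bidders' values are drawn from a known joint distribution. For $m$ identical items and $n$ bidders who want one item each, nothing is lost if the values are independent. For correlated values, the known impossibilities for ascending auctions, due to Ronen and Saberi [FOCS'02], are small constants.

We show that the worst-case loss is a factor of $\ln r-\ln\ln r\pm O(1)$, where $r=\min\{m,n\}$. The impossibility holds for randomized mechanisms with unbounded computation, on a distribution for which a sealed-bid auction extracts the entire surplus. We also prove a tight bound of $\Theta(\log r)$ for additive bidders, unit-demand bidders and multi-unit auctions, and a tight bound of $(1\pm o(1))\ln n$ for downward-closed constraints. For a single item, we show that the loss is between $1+1/e$ and $1+1/\sqrt e$.

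## 1 Introduction

Suppose that a seller has $m$ identical items and that each of $n$ bidders wants one of them. The seller knows the distribution of the values and wishes to maximize her expected revenue. If the values are independent, she should serve the bidders with the highest positive ironed virtual values [Mye81]. She does not need sealed bids for that, since she can raise personal prices until enough bidders leave. This ascending auction is *obviously strategy-proof* in the sense of Li [Li17]: whenever a bidder acts, the worst outcome of acting truthfully is at least as good as the best outcome of deviating.

Now suppose that the values are correlated. A sealed-bid auction can set the price of every bidder using the bids of all the others. An ascending auction learns a bidder's value only once it is done with her, so it cannot use each of two winners to price the other. How much revenue does this cost, and can some other obviously strategy-proof mechanism avoid the cost?

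To make this precise, define the *revenue gap* of a setting as the supremum, over all priors, of the optimal dominant-strategy revenue divided by the optimal obviously strategy-proof revenue. Mechanisms of both kinds must be ex-post individually rational and make no negative transfers.

For a single item, the question predates Li's definition. Ronen's lookahead auction [Ronen01] raises a price until one bidder remains and then makes her a final offer. It obtains half of the optimal revenue. Ronen and Saberi [RS02] proved that the auctions they call ascending cannot guarantee more than $7/8$ of the optimum, or more than $3/4$ in deterministic polynomial time. These bounds do not cover all obviously strategy-proof mechanisms: an optimal two-bidder auction need not be ascending in their sense [PP11], whereas its revenue can always be obtained in obviously dominant strategies (Proposition 5.3).

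Much more is known about welfare. Ron [Ron24] showed that deterministic obviously strategy-proof mechanisms lose a factor of $\min\{m,n\}$ for additive, unit-demand and single-minded multi-unit bidders. Ron and Schoepflin [RS25] showed that randomization reduces these losses to constants. For general downward-closed constraints, the welfare loss is $\Theta(\log n/\log\log n)$, for both independent and correlated priors [AAA+26]. To the best of our knowledge, no super-constant revenue gap was known for identical items, additive bidders or unit-demand bidders.

### Our Results I: Identical Items

Throughout, $r=\min\{m,n\}\ge 2$ unless stated otherwise. Our main result is an impossibility.

**Theorem 1.1.** *With $m$ identical items and $n$ bidders who want one item each, the revenue gap is at least $\ln r-\ln\ln r-O(1)$.*

The hard prior has $r$ bidders with nonzero values. After scaling, their values are integers of size $\mathrm{poly}(r)$, and every $r-1$ of them are independent and identically distributed.

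The proof is built on the main idea of [Ron24]: restrict the mechanism to a small product of domains, and examine the first vertex at which these profiles diverge. There, the conclusion is that nobody can speak first. Here, we apply the idea to the values above those of two winners. We conclude that whoever speaks first has her price fixed while the other is still silent.

Both terms of the bound are tight.

**Theorem 1.2.** *In the same setting, the revenue gap is at most $\ln r-\ln\ln r+O(1)$.*

The leading term does not grow if the supply is replaced by any downward-closed constraint on the set of winners. Let $H_j$ denote the $j$-th harmonic number.

**Theorem 1.3.** *Under a downward-closed constraint whose largest feasible set has size $r$, the revenue gap is at most $2+H_{r-1}$.*

Hence the largest gap over all such constraints on $n$ bidders is $(1\pm o(1))\ln n$.

A dominant-strategy mechanism in which bidders speak publicly and one at a time is obviously strategy-proof [Ron24]. Our argument also determines how many bidders must speak at once for the gap to become constant.

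**Theorem 1.4.** *In the setting of Theorem 1.1, let $1\le g\le r$. Dominant-strategy mechanisms with public messages, in which at most $g$ bidders speak simultaneously, lose a factor of $\Theta(\log(2r/g))$ in the worst case.*

### Our Results II: Combinatorial and Multi-Unit Auctions

The logarithmic loss is also the right answer in the following multi-parameter settings.

**Theorem 1.5.** *The revenue gap is $\Theta(\log r)$ for additive bidders, for unit-demand bidders, and for multi-unit auctions with arbitrary monotone valuations.*

### Our Results III: A Single Item

We finish with the setting of [RS02].

**Theorem 1.6.** *For a single item, the supremum of the revenue gap over the number of bidders is at least $1+1/e$ and at most $1+1/\sqrt e$.*

In particular, obviously strategy-proof mechanisms cannot guarantee more than $e/(e+1)<3/4$ of the optimal revenue, whatever their running time.

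### Open Questions

We do not determine the exact constant for a single item. It also remains open whether the gap is $O(\log r)$ for gross substitutes or submodular bidders.

### Structure of the Paper

Section 2 contains the definitions and our basic tools. We prove the main impossibility in Section 3 and give the matching mechanisms in Section 4. Section 5 treats a single item. Theorems 1.5 and 1.4 are proved in Appendices A and B.

## 2 Preliminaries and First Observations

Each bidder $i$ has a finite domain $V_i$ of normalized monotone valuations over the set of items $M$, and her utility is her value minus her payment. The profile $v$ is drawn from a known prior on $V=V_1\times\dots\times V_n$.

A mechanism is a finite tree. At each internal vertex one bidder sends a public message, and each leaf specifies an allocation and payments. A strategy of bidder $i$ prescribes a message for each of her valuations at each of her vertices. The mechanism is *obviously strategy-proof* if the following holds at every vertex that a bidder can reach by following her strategy: her worst utility from continuing to follow it is at least her best utility after sending another message. Restricting attention to such trees is without loss of generality [BG17, Ron24]. The dominant-strategy benchmark may use sealed bids.

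*Individual rationality* and *no negative transfers* mean that utilities and payments are nonnegative at every profile in $V$. We write $\mathrm{OPT}$ and $R$ for the optimal expected revenue of dominant-strategy and obviously strategy-proof mechanisms with these two properties. A randomized mechanism is a distribution over deterministic ones. Since the prior is known, randomization increases neither $\mathrm{OPT}$ nor $R$.

Let $\mathrm{Path}(v)$ be the path that the strategies induce on $v$. The profiles whose paths contain a vertex $u$ form a product set $V(u)=V_1(u)\times\dots\times V_n(u)$. The next lemma is immediate from the definition.

**Lemma 2.1** ([Ron24, Lemma 2.4])**.** *In an obviously strategy-proof mechanism, suppose that $i$ speaks at $u$, that $(v_i,w),(v_i',w')\in V(u)$, and that $v_i$ and $v_i'$ send different messages at $u$. Then valuation $v_i$ weakly prefers the outcome at $(v_i,w)$ to the outcome at $(v_i',w')$.*

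#### Prices and Hidden Bidders

Outside Appendix A, every bidder either wins or loses, and her valuation is a single number. In a dominant-strategy mechanism, losers pay zero, and a winner $i$ pays a price $p_i(v_{-i})$ that does not depend on her own value. We set $p_i(v_{-i})=\infty$ if no value of $i$ wins. A winner who raises her value still wins.

Given $v\in V(u)$, we say that bidder $k$ is *hidden* at $u$ if $V_k(u)$ contains every value in $V_k$ that is at least $v_k$. The following facts are direct consequences of this definition.

**Observation 2.2.** *All bidders are hidden at the root. A bidder who is hidden at $u$ is hidden at every ancestor of $u$, and only the speaker can stop being hidden in a single step. Raising the value of a bidder who is hidden at $u$ keeps the profile in $V(u)$, and does not change who is hidden at $u$ or at its ancestors.*

The next lemma describes the moment at which a winner stops being hidden. It is in the spirit of Li's characterization by personal-clock auctions [Li17].

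**Lemma 2.3.** *In an obviously strategy-proof mechanism, let $i$ win at $v$ with price $p$. Suppose that she is hidden and speaks at $u\in\mathrm{Path}(v)$, and that some $v_i'>v_i$ sends a different message there than $v_i$. Then for every $w\in V_{-i}(u)$:*

1. *$p_i(w)=p$.*
2. *If $v_i>p$, then $i$ wins at $(v_i,w)$.*

*Proof.* By Lemma 2.1, the utility of $v_i'$ at $(v_i',w)$ is at least its utility for the outcome at $v$, which is $v_i'-p>0$. So $i$ wins at $(v_i',w)$, and $p_i(w)\le p$. Applying the lemma in the other direction gives $v_i-p\ge v_i-p_i(w)$. This proves part 1.

For part 2, note that $i$ wins at $(v_i',v_{-i})$ with price $p$. By Lemma 2.1, her utility at $(v_i,w)$ is at least $v_i-p>0$. ∎

#### Clock Auctions

Our mechanisms are *clock auctions*, by which we mean mechanisms composed of three kinds of steps.

- A *query* asks a bidder whether her value for $M$ is at most $x$. If it is, she leaves with nothing.
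- A *final offer* lets a bidder choose her outcome from a menu. The menu includes getting nothing for free, and every other option costs at least as much as every $x$ about which she was queried.
- A *disclosure* asks a bidder whose outcome is already fixed to report her valuation.

Clock auctions are obviously strategy-proof. At a query, truthful play guarantees nonnegative utility, and a false answer yields at most zero. At an offer, the bidder's choice determines her outcome. At a disclosure, her message does not affect it. Unless stated otherwise, indifferent bidders buy.

The *uniform clock* goes over the pairs $(x,i)$ in lexicographic order, where $x$ ranges over all possible values for $M$, and queries $i$ about $x$ if she is still present. Every bidder who leaves discloses her valuation. We rank the bidders by decreasing value for $M$, breaking ties in favor of the one who would leave later. If we stop the clock just after a bidder of value $y$ leaves, then all remaining values are at least $y$, and offers at prices of at least $y$ are permitted.

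## 3 An Impossibility for Identical Items: Proof of Theorem 1.1

We may assume that $n=r\le m$, by fixing the values of any other bidders to zero.

### 3.1 The Prior

We start from independent equal-revenue values, as in lower bounds for digital goods [GHK+06], and correlate them through their low-order digits. A related encoding appears in [DU18].

Fix an integer $h\ge 1$ and a prime $q$ with $r^2(h+1)\le q\le 2r^2(h+1)$. A *type* is a pair $(a,b)\in\{0,\dots,q-1\}^2$, and its value is

$$x(a)+\frac{aq+b}{q^3},\qquad\text{where}\quad x(a)=\min\Big\{h,\Big\lfloor \frac{q}{q-a}\Big\rfloor\Big\}.$$

The values increase strictly in the lexicographic order of the types, and lie in $[x(a),x(a)+1/q)$. A *block* consists of the $q$ types with a given $a$. For a uniform $a$ and $\ell\in\{1,\dots,h\}$,

$$\frac1\ell-\frac1q\ \le\ \Pr[x(a)\ge \ell]=\frac{\lfloor q/\ell\rfloor}{q}\ \le\ \frac1\ell. \tag{1}$$

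The prior is uniform over the profiles that satisfy

$$\sum_{k=1}^r b_k\equiv 0\qquad\text{and}\qquad \sum_{k=1}^r (a_k+kb_k)\equiv 0 \pmod q .$$

For every $i$, each $v_{-i}$ has exactly one completion to such a profile, and in this completion

$$a_i\equiv-\sum_{k\ne i}\big(a_k+(k-i)b_k\big) \pmod q. \tag{2}$$

In particular, $v_{-i}$ is uniform on $V_{-i}$.

**Lemma 3.1.** *$\mathrm{OPT}\ge r\ln h$.*

*Proof.* Collect sealed bids, and offer each bidder an item at the unique value that completes the other bids. There are enough items, and no bid affects the bidder's own price. On the support of the prior, every bidder pays her full value. By (1), the expected value of a bidder is at least $H_h-h/q\ge\ln h$. ∎

### 3.2 Bounding the Revenue

Fix an obviously strategy-proof mechanism. A vertex $u$ *settles* bidder $i$ if $p_i$ is constant on $V_{-i}(u)$. Let $\sigma_i(v_{-i})$ be the first vertex on $\mathrm{Path}(\max V_i,v_{-i})$ that settles $i$, if there is one. We call $i$ *blind* at $v$ if $\sigma_i(v_{-i})$ exists and some other bidder is hidden at it. This property depends only on $v_{-i}$.

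The theorem follows from two claims.

**Claim 3.2.** *At every profile, at most one winner is not blind.*

**Claim 3.3.** *For every $i$, the profiles at which $i$ is blind contribute at most $1+1/r$ to her expected payment.*

Indeed, no payment exceeds $h+1$, so the claims give $R\le r+h+2$. Taking $h=\lceil r/\ln r\rceil$ and using Lemma 3.1,

$$\frac{\mathrm{OPT}}{R}\ \ge\ \frac{\ln h}{1+(h+2)/r}\ \ge\ \ln r-\ln\ln r-O(1).$$

*Proof of Claim 3.2.* Take two winners at $v$. Consider the product set of profiles in which these two bidders have values at least as large as in $v$, and all other values are as in $v$. Let $u$ be the last vertex common to the paths of all these profiles. Both winners are hidden at $u$.

If $u$ is a leaf, then it settles both winners, since the outcome is constant on $V(u)$. Otherwise, the profiles diverge at $u$. The speaker must be one of the two winners, and $u$ settles her by Lemma 2.3.

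In both cases, let $i$ be one of the two winners that $u$ settles. Since $i$ is hidden at $u$, we have $u\in\mathrm{Path}(\max V_i,v_{-i})$. Thus $\sigma_i(v_{-i})$ exists and is $u$ or an ancestor of $u$. The other winner is hidden there, so $i$ is blind. ∎

*Proof of Claim 3.3.* For $k\ne i$, let $E_k$ be the event that $i$ is blind and that $k$ has the smallest index among the other bidders hidden at $\sigma_i(v_{-i})$. These events partition the event that $i$ is blind.

Fix $k$ and condition on the types of all bidders except $i$ and $k$. The type of $k$ is then uniform. Suppose that $E_k$ holds for some value of $k$. By Observation 2.2, it holds for every larger value, with the same vertex $\sigma_i$. Hence $E_k$ is an upper segment of $V_k$, on which the price of $i$ is a constant $p$. This segment consists of full blocks and at most one partial block.

Condition further on a full block. Then $b_k$ is uniform. Since $k-i\not\equiv0\pmod q$, equation (2) shows that $a_i$ is uniform as well. If $p=\infty$, bidder $i$ pays nothing. Otherwise, let $\ell$ be the smallest positive integer with $p<\ell+1/q$. Bidder $i$ can win only if $x(a_i)\ge\ell$, so by (1) her expected payment is at most $(\ell+1/q)/\ell\le 1+1/q$.

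The partial block has probability at most $1/q$, and the payment on it is at most $h+1$. Summing over the disjoint events $E_k$, the total contribution is at most

$$1+\frac1q+\frac{(r-1)(h+1)}{q}\ \le\ 1+\frac1r. \qquad ∎$$

## 4 Matching Mechanisms

Fix a prior and an optimal dominant-strategy mechanism, with prices $p_i$. Let $v_{(j)}$ be the value of the bidder of rank $j$, with $v_{(j)}=0$ for $j>n$.

### 4.1 Proof of Theorem 1.3: Downward-Closed Constraints

Bidders who belong to no feasible set can disclose their values at the outset, so assume that every singleton is feasible. We bound the payments of the winners in decreasing order of value.

The first winner is handled as in [Ronen01]. Run the uniform clock until one bidder $i$ remains. Offering her the price $v_{(2)}$ shows that $\mathbb E[v_{(2)}]\le R$. Offering her $\max\{v_{(2)},p_i(v_{-i})\}$ shows that the expected payment of the top-ranked bidder in the optimal mechanism is at most $R$. The first winner either has the top rank or pays at most $v_{(2)}$, so she contributes at most $2R$.

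For $1\le j<r$, run the uniform clock until the remaining bidders contain no feasible set of size $j+1$. Let $y_j$ be the value of the last bidder to leave. By downward closure, a feasible set of size $j$ remains, and we serve it at price $y_j$. Hence $\mathbb E[y_j]\le R/j$.

Every feasible set of size $j+1$ has lost a member by this time. So the $(j+1)$-st winner of the optimal mechanism, if she exists, pays at most $y_j$. Summing over $j$ gives $\mathrm{OPT}\le(2+H_{r-1})R$. ∎

### 4.2 Proof of Theorem 1.2: Identical Items

To save the term $\ln\ln r$, we sell to most of the remaining bidders at the clock price and run a lookahead auction among the rest. By Theorem 1.3, we may assume that $r$ is large.

For $1\le t\le r$, let $B$ be the expected total payment of the $t$ top-ranked bidders in the optimal mechanism, and let $Z=\max_{t\le j\le r}j\,\mathbb E[v_{(j+1)}]$. There are at most $r$ other winners, and their ranks are distinct. Therefore

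$$\mathrm{OPT}\le B+\sum_{j=t}^{t+r-1}\mathbb E[v_{(j+1)}]\le B+Z\Big(\sum_{j=t}^{r}\frac1j+\frac{t-1}{r}\Big)\le B+Z\Big(\ln\frac rt+2\Big). \tag{3}$$

Now set $t=\lfloor(\ln r)/3\rfloor\ge2$, and let $j$ attain the maximum in the definition of $Z$. Consider the following clock auction, which sells at most $j\le m$ items.

1. Mark each bidder independently with probability $1/t$.
2. Run the uniform clock until $j$ bidders remain.
3. Offer each remaining unmarked bidder an item at price $v_{(j+1)}$, and then ask her to disclose her value.
4. If any marked bidders remain, continue the clock until one of them, $i$, is left. Offer her an item at the maximum of the clock price and $p_i(v_{-i})$.

All values other than $v_i$ have been disclosed by the time of the last offer. Step 3 collects $(1-1/t)Z$ in expectation. Step 4 collects at least the payment of $i$ in the optimal mechanism. Each of the $t$ top-ranked bidders plays the role of $i$ with probability at least $\frac1t(1-\frac1t)^{t-1}\ge\frac1{et}$. Thus $R\ge(1-1/t)Z+B/(et)$. Together with (3), this gives

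$$\frac{\mathrm{OPT}}R\le\max\Big\{et,\ \frac{t}{t-1}\Big(\ln\frac rt+2\Big)\Big\}\le\ln r-\ln\ln r+O(1). \qquad ∎$$

## 5 A Single Item: Proof of Theorem 1.6

### 5.1 The Prior

We modify a construction of Dobzinski and Uziely [DU18]. In their market, many weak bidders jointly encode the right price for one strong bidder. One more weak bidder takes no part in the encoding, and can therefore serve as a fallback buyer. The law of the strong bidder's value and the accounting behind Claim 5.1 below follow theirs. Our addition is to conceal the identity of the fallback using Shamir's secret sharing [Sha79], and to show that an obviously strategy-proof mechanism cannot find her in time.

Fix integers $Q$, $G$ and $n\ge3$, a prime $q>n$, and $\delta>0$. Bidder $0$ is strong and bidders $1,\dots,n$ are weak. Let $\rho=e/(e-1)$ and $\pi_\tau=1-\tau/Q$, and let $d$ be the largest integer with $\pi_d>1/e$. The possible values of bidder $0$ are $\rho=z_0<\dots<z_d$, defined by

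$$1-\frac1{z_\tau}=\frac1{e\pi_\tau}.$$

A type of a weak bidder is a triple $(a,s,c)\in\{1,\dots,G\}\times\mathbb Z_q\times\mathbb Z_Q$. The types have distinct values in $[1,1+\delta]$, increasing in lexicographic order. We write $w$ for the profile of the weak bidders. A profile is sampled as follows.

1. Draw the *fallback* $f$ uniformly from $\{1,\dots,n\}$.
2. Draw a uniform polynomial $\varphi$ over $\mathbb Z_q$ of degree at most $n-3$ with $\varphi(0)=f$, and set $s_k=\varphi(k)$.
3. Draw all $a_k$ and $c_k$ uniformly and independently. Set $h=\min\{d,\ (\sum_{k\ne f}c_k)\bmod Q\}$.
4. Using fresh randomness, draw $v_0\in\{z_0,\dots,z_h\}$ with $\Pr[v_0\ge z_\tau\mid h]=\rho/z_\tau$ for $\tau\le h$.

Note that $\Pr[h\ge\tau]=\pi_\tau$ for $\tau\le d$, and that any $n-3$ of the shares $s_k$ are jointly independent of $f$.

We first describe a sealed-bid mechanism. Call a weak bidder $k$ *nominated* if the shares of the other weak bidders lie on a polynomial of degree at most $n-3$ whose value at $0$ is $k$. At most one bidder is nominated, because two such polynomials would agree on $n-2$ points.

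If nobody is nominated, the item is not sold. If $k$ is nominated, compute $h$ as if $f=k$ and offer the item to bidder $0$ at price $z_h$. If she declines, sell it to $k$ at price $1$. Bidder $0$ faces a posted price, and no weak bidder affects her own outcome, so this is a dominant-strategy mechanism. Its revenue is

$$\mathbb E\Big[\rho+1-\frac\rho{z_h}\Big]=1+\frac\rho e\,\mathbb E\Big[\frac1{\pi_h}\Big]=1+\frac\rho e\Big(1+\sum_{\tau<d}\frac1{Q-\tau}\Big)\ \xrightarrow[Q\to\infty]{}\ \rho\Big(1+\frac1e\Big). \tag{4}$$

### 5.2 Bounding the Revenue

Fix an obviously strategy-proof mechanism. Let $Y_\tau^k(w)$ indicate that weak bidder $k$ wins at $(z_\tau,w)$. Condition on $w$ and $f$, which determine $h$. The expected payment of bidder $0$ is at most $\rho$, and it is zero if she loses with value $z_h$. A weak winner pays at most $1+\delta$. Hence the expected revenue is at most

$$\rho+\delta+\sum_{\tau=0}^d\sum_{k=1}^n\mathbb E\big[Y_\tau^k\,\Phi_\tau(h)\big],\qquad\text{where}\quad \Phi_\tau(h)=\Pr[v_0=z_\tau\mid h]-\rho\cdot\mathbf 1[h=\tau]. \tag{5}$$

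Clearly $\Phi_\tau\le1$. Moreover, $\Pr[v_0\ge z_\tau]=\rho(\pi_\tau-1/e)$, so $\Pr[v_0=z_\tau]\le\rho\Pr[h=\tau]$. That is, $\mathbb E[\Phi_\tau(h)]\le0$.

**Claim 5.1.** *For all $\tau$ and $k$, $\ \mathbb E\big[Y^k_\tau\,\Phi_\tau(h)\,\mathbf 1[k\ne f]\big]\le 1/G$.*

**Claim 5.2.** *For all $\tau$, $\ \Pr[Y_\tau^f=1]\le 3/n+n^3/G$.*

By (5) and the two claims, $R\le\rho+\delta+Q\big(3/n+(n+n^3)/G\big)$. Choose $\delta$ small, and then $Q$, $n$ and $G$ large, in this order. Comparing with (4) proves the lower bound in Theorem 1.6.

*Proof of Claim 5.1.* Condition on a fallback other than $k$, on $w_{-k}$ and on $s_k$. The pair $(a_k,c_k)$ is still uniform. The winning values of $k$ form an upper segment, so for all but at most one choice of $a_k$, the indicator $Y_\tau^k$ does not depend on $c_k$. Given such a choice, $h$ has its unconditional law, and the contribution is at most zero. The exceptional choice contributes at most $1/G$. ∎

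*Proof of Claim 5.2.* Fix $v_0=z_\tau$. Call a winner *strict* if her value exceeds her price. Since $a_k$ is uniform and independent of $w_{-k}$, the probability that a weak bidder wins without being strict is at most $n/G$.

Let $u(w)$ be the first vertex on $\mathrm{Path}(z_\tau,w)$ at which exactly three weak bidders are hidden, or the leaf if there is no such vertex. By Observation 2.2, at least three weak bidders are hidden at $u(w)$. Let $T(w)$ consist of the three with the smallest indices.

Fix a triple $T$ and condition on $w_{-T}$. Let $\mathcal B$ be the set of all $w_T$ for which $T(w)=T$, and suppose that it is nonempty. By Observation 2.2, raising the values in a point of $\mathcal B$ changes neither $u(w)$ nor $T(w)$. So all points of $\mathcal B$ have the same vertex $u$, namely that of the maximal point. Conversely, any values with which the three bidders are hidden at $u$ give a point of $\mathcal B$. Thus $\mathcal B$ is a product of three upper segments.

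Let $K$ be the set of weak bidders who are strict winners at some point of $\mathcal B$. We show that $|K|\le3$. If $u$ is a leaf, then the outcome is constant on $\mathcal B$. Otherwise, the only weak bidders hidden at $u$ are those in $T$. A strict winner outside $T$ has therefore stopped being hidden on the way to $u$. By part 2 of Lemma 2.3, she wins at every point of $\mathcal B$. So $K$ is either a singleton or a subset of $T$.

Let $\mathcal B^\circ\subseteq\mathcal B$ be the event that, for each $k\in T$, the coordinate $a_k$ is larger than that of the lowest type in the segment of $k$. Then $\Pr[\mathcal B\setminus\mathcal B^\circ]\le3/G$. The event $\mathcal B^\circ$ depends only on $(a_k)_{k\in T}$, and $f$ is uniform given these coordinates and $w_{-T}$. Hence

$$\Pr[\,w_T\in\mathcal B\text{ and }f\in K\,]\le\frac3n\Pr[w_T\in\mathcal B]+\frac3G.$$

Averaging over $w_{-T}$, summing over $T$ and adding the non-strict winners gives a bound of $3/n+\big(3\binom n3+n\big)/G\le 3/n+n^3/G$. ∎

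### 5.3 The Upper Bound

**Proposition 5.3.** *For one item and two bidders, every dominant-strategy mechanism is matched in revenue by a clock auction.*

*Proof.* We maintain upper segments $U_1\subseteq V_1$ and $U_2\subseteq V_2$ that contain the true values, starting with the entire domains. For some bidder $i$, the value $\min U_i$ never wins within $U_1\times U_2$. Otherwise, $\min U_1$ wins against some $y\in U_2$ and $\min U_2$ wins against some $x\in U_1$, and then both bidders win at $(x,y)$.

Query this bidder about $\min U_i$. If she stays, delete this value from $U_i$ and repeat, ending without a sale if $U_i$ becomes empty. If she leaves, her value is known and she loses in the given mechanism. We then offer the other bidder her price against this value. This offer is permitted: every value about which the other bidder was queried loses against $\min U_i$, and so is at most the price. ∎

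The *2-lookahead auction* rejects all but the two highest bidders, and runs the optimal deterministic auction for these two under the conditional prior. Chen, Hu, Lu and Wang [CHLW11], improving on [DFK11], proved that it obtains at least $\frac{\sqrt e}{1+\sqrt e}\,\mathrm{OPT}$. We may assume that each price in the two-bidder auction equals the bidder's smallest winning value, and hence is at least $v_{(3)}$. The uniform clock followed by the auction of Proposition 5.3 is then a clock auction with at least this revenue. This completes the proof of Theorem 1.6. ∎

## A Combinatorial and Multi-Unit Auctions: Proof of Theorem 1.5

For the lower bound, let each bidder $i\le r$ value only the $i$-th item, or only a single unit in the multi-unit case. Say that she wins if her bundle contains what she wants. These valuations belong to the relevant class, and Section 3 applies without change.

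For the upper bound, let $y$ be the second-highest value for $M$. Let $N'$ be the set of all bidders except the two top-ranked ones, and let $W$ be the optimal welfare of $N'$. An ascending auction for $M$ shows that $\mathbb E[y]\le R$.

Next, run the uniform clock until one bidder remains. Offer her those outcomes that she can obtain in the optimal mechanism, given the disclosed valuations, whose price is at least $y$. This collects her payment in the optimal mechanism whenever it is at least $y$. Hence her expected payment is at most $R+\mathbb E[y]$. The other bidders together pay at most $y+W$, so

$$\mathrm{OPT}\le 3R+\mathbb E[W].$$

Profiles with $W\le32y$ contribute at most $32R$ to $\mathbb E[W]$. The next lemma therefore completes the proof. It combines sample-based prices, as in [RS25], with a random power-of-two charge, as in [BBM08].

**Lemma A.1.** *In each of the three settings, there is a randomized clock auction with expected revenue $\Omega(W/\log r)$ on every profile with $W>32y$.*

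*Proof.* Sample each bidder independently with probability $1/2$. Sampled bidders get nothing and disclose their valuations. If fewer than two are sampled, stop. Otherwise, let $\hat y$ be the second-highest sampled value for $M$, and let $S$ be the sample without its two top-ranked members.

Draw a fee $F$ uniformly from $\{0\}\cup\{2^{-j}\hat y:1\le j\le\lceil\log_2 r\rceil\}$. Approach the set $U$ of unsampled bidders in a fixed order. Each may buy a bundle of remaining items for $F$ plus the item prices specified below.

Condition on the event, of probability $1/4$, that the two top-ranked bidders are sampled. Then $\hat y=y$, and $(S,U)$ is a uniform partition of $N'$. It suffices to show that the sum $\Sigma$ of the revenues over all possible fees has expectation $\Omega(W)$.

If $y/r<\gamma\le y$, then some fee lies in $[\gamma/2,\gamma)$. So for numbers $\gamma_i\in[0,y]$, at most $r$ of which are nonzero,

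$$\sum_F F\cdot|\{i:\gamma_i>F\}|\ \ge\ \frac12\Big(\sum_i\gamma_i-y\Big). \tag{6}$$

Fix an optimal allocation for $N'$. Let $o_i\le y$ be the value of $i$ in it, and let $X=\sum_{i\in U}o_i$. The variance of $X$ is at most $yW/4$. By Chebyshev's inequality, $W/4\le X\le 3W/4$ with probability at least $7/8$. We call such a partition *balanced*.

*Unit-demand bidders.* Item prices are zero, and each bidder may buy one item. A bidder $i\in U$ with $o_i>F$ buys, unless her item in the optimal allocation has already been sold. So the number of such bidders is at most twice the number of sales. By (6), $\Sigma\ge(X-y)/4$, which is $\Omega(W)$ for a balanced partition.

*Multi-unit auctions.* Each unit costs $W'/(8m)$, where $W'$ is the optimal welfare of $S$. For a balanced partition, $W/4\le W'\le W$. If more than $m/2$ units are sold under some fee, then $\Sigma\ge W/64$. Otherwise, at least $m/2$ units are available at every turn under every fee.

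In the latter case, let $k_i$ be the quantity of $i$ in the optimal allocation. For $i\in U$ with $k_i\le m/2$, put $\gamma_i=\max\{0,\ o_i-k_iW'/(8m)\}$. Such a bidder buys whenever $\gamma_i>F$. At most one bidder has $k_i>m/2$, so $\sum_i\gamma_i\ge X-y-W/8$. By (6), $\Sigma\ge W/32$.

*Additive bidders.* The price of an item is its highest value in $S$, or zero if $S$ is empty. A buyer takes items that give her zero surplus if $F=0$, and leaves them if $F>0$.

For each item, order $N'$ by value for that item. Call the item *good* if the first bidder, its *owner*, is in $U$ and the second is in $S$. Each item is good with probability $1/4$. So the total value $\Gamma$ of the good items to their owners has expectation $W/4$.

When $F=0$, every good item is sold at its price. When $F>0$, only its owner may take it. Let $\gamma_i$ be the total surplus of $i$ over the prices of the good items she owns. She pays the fee whenever $\gamma_i>F>0$. Adding the revenue at $F=0$ to (6) gives $\Sigma\ge(\Gamma-y)/2$, whose expectation is $\Omega(W)$. ∎

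## B Limited Simultaneity: Proof of Theorem 1.4

Here up to $g$ bidders speak at each vertex, and distinct tuples of messages lead to distinct children. Strategies must be dominant against every behavior of the other bidders.

**The lower bound.** Fix such a mechanism $\mathcal M$. For each bidder $i$, let $\mathcal M_i$ be the tree obtained by letting the speakers at every vertex speak one after another, with $i$ last. The strategies are unchanged.

Lemma 2.1 holds for $i$ in $\mathcal M_i$, by an argument of [DRV22]. In the notation of that lemma, $w$ and $w'$ send the same messages up to and including the current vertex of $\mathcal M$. The other bidders can therefore behave as $w'$ after the message of $v_i'$, and as $w$ everywhere else. Dominance against this behavior is exactly the conclusion of the lemma. Consequently, Lemma 2.3 holds for $i$ in $\mathcal M_i$.

Use the prior of Section 3 with $h=\lfloor r/g\rfloor$, and define the blindness of $i$ using $\mathcal M_i$. The proof of Claim 3.3 is unchanged. In place of Claim 3.2, we show that any $g+1$ winners at a profile $v$ include a blind one.

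Let the values of these winners range upwards from $v$, and take the last vertex of $\mathcal M$ common to all the resulting paths. If it is a leaf, all these winners are blind, as before. Otherwise, one of them, $i$, sends different messages there for different values, and another, $k$, does not speak there at all. Consider the corresponding vertex of $i$ on $\mathrm{Path}(v)$ in $\mathcal M_i$. Both $i$ and $k$ are hidden at it, and it settles $i$ by Lemma 2.3. So $i$ is blind.

The revenue is thus at most $r+1+g(h+1)\le4r$, whereas $\mathrm{OPT}\ge r\ln h$. The loss is at least $\max\{1,(\ln h)/4\}=\Omega(\log(2r/g))$.

**The upper bound.** Use (3) with $t=g$. The uniform clock collects $Z$ by selling to the last $j$ bidders at the clock price.

To collect $B$, run the clock until $g$ bidders remain, and ask them for sealed bids consistent with their earlier answers. Serve those of them who win in the optimal mechanism, each at the maximum of her price there and the clock price. Truthful play is dominant in the sealed-bid stage, since prices do not depend on one's own bid and every truthful winner can afford her price. It is dominant at the queries for the same reason as in a clock auction.

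By (3), the better of these two mechanisms loses a factor of at most $\ln(r/g)+3$. ∎
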